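\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}

\begin{document}

\title[The exponential law for observations]{A short proof of the exponential law for observations of dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rousseau's exponential law for the hitting and return times of an observation of a rapidly mixing system. One mixing estimate for concentric balls controls both the long and the short returns. Neither the theorem on recurrence rates nor any theory of pointwise dimension is needed. The argument also covers random dynamical systems.
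\end{abstract}

\maketitle

\section{Introduction}

A system with many degrees of freedom is usually seen through a few measured quantities, that is, through a function $f$ from the phase space to $\R^N$. One would like to know how long it takes before the measurement comes close to a prescribed value.

Quantitative recurrence for such observations goes back to Boshernitzan \cite{Bosh}. Rousseau and Saussol \cite{RS} proved that, under rapid mixing, the recurrence rates of a Lipschitz observation are the pointwise dimensions of the image measure. Building on this theorem and on the method of \cite{HSV,Saussol}, Rousseau \cite{Rousseau} showed that the rescaled hitting and return times are asymptotically exponential, provided the observation is aperiodic and thin annuli have small measure.

There are many other proofs of exponential laws (see the reviews \cite{Haydn,Saussol}). The more recent ones that we know of require more from the dynamics. Dolgopyat, Fayad and Liu \cite{DFL} treat smooth systems which are exponentially mixing of all orders. Pawelec, Urba\'nski and Zdunik \cite{PUZ} relax the condition on annuli, and Kirsebom, Kunde and Persson \cite{KKP} give a direct proof for interval maps. Both papers assume exponential mixing against $L^1$ and take the absence of very short returns as a hypothesis.

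In Rousseau's theorem the map is only measurable, and the main difficulty is to show that short returns are unlikely. This is what \cite{RS} supplies in \cite{Rousseau}. The lower bound on recurrence rates in \cite{RS} comes from two Borel--Cantelli arguments, for two ranges of times. Each uses maximal separated subsets of a set on which an upper bound, a lower bound and a weak doubling estimate for the measure of balls have been made uniform.

The purpose of this note is to prove the exponential law without any of this. The idea is to look for close returns by cutting a neighbourhood of one point into \emph{concentric annuli}, instead of covering the space by small balls with varying centres. These annuli have small measure by hypothesis, and they overlap like intervals on a line. Moreover, they are differences of concentric balls, so they obey the mixing estimate that is needed anyway for the long returns. A few lines then give a crude polynomial bound on close returns, and its exponent turns out not to matter. The only results we quote are Poincar\'e's recurrence theorem, the Borel--Cantelli lemma and the differentiation theorem for measures on $\R^N$.

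The theorem is stated in Section~\ref{secobs} and proved in Section~\ref{secproof}. Its version for random dynamical systems is stated in Section~\ref{secrds} and deduced in Section~\ref{secproofrds}.

\section{Exponential law for observations}\label{secobs}

Throughout, $X$ is a metric space with Borel $\sigma$-algebra $\mathcal A$, and $T:X\to X$ is a measurable map preserving a probability measure $\mu$. An observation is a measurable map $f:X\to\R^N$, and $\nu=f_*\mu$ is its distribution. We write $B(y,r)$ for the open ball of $\R^N$ (closed balls would do equally well), with $B(y,r)=\emptyset$ for $r\le0$. For $A\in\mathcal A$ of positive measure, we put
\[
\tau_A(x)=\inf\{k\ge1: T^kx\in A\}\qquad\text{and}\qquad\mu_A(E)=\frac{\mu(A\cap E)}{\mu(A)}.
\]
The time at which the observation hits $B(y,r)$ is thus $\tau_{f^{-1}B(y,r)}$.

\begin{definition}
The system is $\mu$-almost aperiodic for $f$ if $\mu$-almost every $x$ satisfies $f(T^kx)\ne f(x)$ for all $k\ge1$.
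\end{definition}

We call a positive sequence \emph{rapidly decreasing} if it is $O(k^{-q})$ for every $q>0$, and we set $\|\psi\|_{Lip}=\|\psi\|_\infty+\operatorname{Lip}(\psi)$.

\begin{definition}
The decay of correlations is super-polynomial if there is a rapidly decreasing sequence $(\theta_k)$ such that
\begin{equation}\label{eqdecay}
\left|\int\psi\cdot\phi\circ T^k\,d\mu-\int\psi\,d\mu\int\phi\,d\mu\right|\le\|\psi\|_{Lip}\|\phi\|_\infty\,\theta_k
\end{equation}
whenever $k\ge1$, $\psi:X\to\R$ is bounded and Lipschitz, and $\phi:X\to\R$ is bounded and measurable.
\end{definition}

The last assumption concerns annuli. Call $y\in\R^N$ \emph{regular} if there are $a>0$, $b\ge0$ and $r_0>0$, which may depend on $y$, such that
\begin{equation}\label{eqannulus}
\nu\big(B(y,r)\setminus B(y,r-\rho)\big)\le r^{-b}\rho^a\qquad\text{for }0<\rho<r<r_0.
\end{equation}

\begin{theorem}[Rousseau {\cite[Theorem 5]{Rousseau}}]\label{thmain}
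Let $f:X\to\R^N$ be Lipschitz. Suppose that the decay of correlations is super-polynomial, that the system is $\mu$-almost aperiodic for $f$, and that $\nu$-almost every point is regular. Then, for $\mu$-almost every $x_0$ and every $t\ge0$, the sets $A_r=f^{-1}B(f(x_0),r)$ satisfy
\[
\lim_{r\to0}\mu\left(\tau_{A_r}>\frac{t}{\mu(A_r)}\right)=e^{-t}
\qquad\text{and}\qquad
\lim_{r\to0}\mu_{A_r}\left(\tau_{A_r}>\frac{t}{\mu(A_r)}\right)=e^{-t}.
\]
\end{theorem}

In \cite{Rousseau} the conclusion is restricted to those $x_0$ for which $\nu$ has positive lower pointwise dimension at $f(x_0)$. We shall not use this condition. In fact the other assumptions imply that it holds almost everywhere (Remark~\ref{remdim}).

\section{Exponential law for random dynamical systems}\label{secrds}

As in \cite{RS,MR,Rousseau}, a random orbit can be viewed as an observation of a skew product. Let $\vartheta$ be a measure preserving map of a probability space $(\Omega,\P)$, let $M\subset\R^N$ be compact, and let $S(\omega,x)=(\vartheta\omega,T_\omega x)$ be a measurable map of $\Omega\times M$. Let $\mu$ be an $S$-invariant probability measure with marginals $\P$ and $\nu$. We write $T^k_\omega=T_{\vartheta^{k-1}\omega}\circ\dots\circ T_\omega$ and
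\[
\tau_r^\omega(x,x_0)=\inf\{k\ge1:T_\omega^kx\in B(x_0,r)\}.
\]
The system is \emph{i.i.d.} if $(\Omega,\P)=(\Lambda^\N,\mathcal P^\N)$, the map $\vartheta$ is the shift, $T_\omega$ depends only on the first coordinate of $\omega$, and $\mu=\P\otimes\nu$.

\begin{corollary}[{\cite[Theorems 8 and 11]{Rousseau}}]\label{corrds}
Suppose that $\nu$-almost every point is regular and that, $\mu$-almost surely, $T^k_\omega x\ne x$ for all $k\ge1$. Suppose also that $S$ satisfies \eqref{eqdecay}, with $(\theta_k)$ rapidly decreasing, for Lipschitz functions $\psi=\psi(x)$ and bounded measurable functions $\phi=\phi(\omega,x)$. Then, for $\nu$-almost every $x_0$ and every $t\ge0$, the measure of
\[
\big\{(\omega,x):\tau_r^\omega(x,x_0)>t/\nu(B(x_0,r))\big\}
\]
tends to $e^{-t}$ as $r\to0$, both for $\mu$ and for $\mu_{\Omega\times B(x_0,r)}$. For an i.i.d.\ system it is enough to assume \eqref{eqdecay} for $\phi=\phi(x)$.
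\end{corollary}

Examples can be found in \cite[Section 3]{Rousseau}.

\section{Proof of the exponential law for observations}\label{secproof}

We work under the assumptions of Theorem~\ref{thmain}. Note that $\nu$ \emph{has no atoms}: by Poincar\'e's theorem almost every point of $f^{-1}\{y\}$ returns to this set, which must therefore be null by aperiodicity.

Whenever a regular point $y$ is fixed, we write $h(x)=|f(x)-y|$ and $A_r=f^{-1}B(y,r)$. We may take $r_0\le1$ and $b\ge a$. Then \eqref{eqannulus} also holds for $\rho\ge r$, since its right hand side is at least $1$.

We begin with the mixing estimate. It comes from the usual Lipschitz approximation, and it is the only place where \eqref{eqdecay} is applied.

\begin{lemma}\label{lemmix}
For each regular $y$ there is a rapidly decreasing sequence $(\eps_k)$ such that
\[
\big|\mu(A_r\cap T^{-k}E)-\mu(A_r)\mu(E)\big|\le r^{-b}\eps_k
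\qquad\text{for all }0<r<r_0,\ k\ge1,\ E\in\mathcal A.
\]
\end{lemma}

\begin{proof}
The left hand side is $|\int1_{A_r}w\,d\mu|$, where $w=1_E\circ T^k-\mu(E)$ satisfies $|w|\le1$. For $\rho>0$, the function $\psi=\min\{1,(r-h)^+/\rho\}$ lies between $1_{A_{r-\rho}}$ and $1_{A_r}$. By \eqref{eqannulus} and \eqref{eqdecay},
\[
\left|\int1_{A_r}w\,d\mu\right|\le\mu(A_r\setminus A_{r-\rho})+\left|\int\psi w\,d\mu\right|
\le r^{-b}\rho^a+\Big(1+\frac{\operatorname{Lip}(f)}{\rho}\Big)\theta_k.
\]
Take $\rho=\sqrt{\theta_k}$ and recall that $r^{-b}\ge1$.
\end{proof}

Next we show that the observation does not return to its initial value faster than every power of the time. Put $d_k(x)=|f(T^kx)-f(x)|$ and, for integers $m\ge1$,
\[
G_m=\{x\in X: d_k(x)<(2k)^{-m}\text{ for some }k\ge1\}.
\]
The following lemma amounts to the positivity of the lower recurrence rate. The statement and the use of the Borel--Cantelli lemma come from the first step of \cite[Section 4]{RS}. The annuli reduce the estimate to a one-dimensional computation, of a kind familiar for interval maps (compare \cite[Lemma 15.2]{HKKP}).

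\begin{lemma}\label{lemshort}
We have $\mu(G_m)\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
The sets $G_m$ decrease, so we must show that $G=\bigcap_mG_m$ is null. Fix a regular $y$ and radii $0<c<R<r_0$, and let $C=A_R\setminus A_c$. For large $k$, put $s=k^{-2/a}$ and consider the $O(1/s)$ sets
\[
C_j=A_{(j+2)s}\setminus A_{(j-1)s},\qquad\lfloor c/s\rfloor\le j\le\lfloor R/s\rfloor.
\]
No point belongs to more than three of them, so $\sum_j\mu(C_j)\le3$. All the radii lie in $(c/2,r_0)$. Hence \eqref{eqannulus} and Lemma~\ref{lemmix}, applied to the two radii of $C_j$ with $E=C_j$, give
\[
\mu(C_j)=O(s^a)\qquad\text{and}\qquad\mu(C_j\cap T^{-k}C_j)=\mu(C_j)^2+O(\eps_k),
\]
with constants independent of $j$ and $k$. If $x\in C$ and $d_k(x)<s$, then $|h(T^kx)-h(x)|<s$, so both $x$ and $T^kx$ belong to $C_j$ for $j=\lfloor h(x)/s\rfloor$. Therefore
\[
\mu\big(C\cap\{d_k<k^{-2/a}\}\big)\le\sum_j\mu(C_j\cap T^{-k}C_j)=O(s^a+\eps_k/s)=O(k^{-2}).
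\]
By the Borel--Cantelli lemma, almost every $x\in C$ satisfies $d_k(x)\ge k^{-2/a}$ for all but finitely many $k$. For the remaining $k$, aperiodicity gives $d_k(x)>0$. Thus $x\notin G_m$ for large $m$, and $\mu(G\cap C)=0$.

Letting $c\to0$ and $R\to r_0$, and using $\nu(\{y\})=0$, we get $\mu(G\cap f^{-1}B(y,r_0))=0$. As $y$ runs over the regular points, the open balls $B(y,r_0(y))$ cover $\nu$-almost all of $\R^N$, and countably many of them have the same union. So $\mu(G)=0$.
\end{proof}

The last lemma holds for any measure preserving system. It is the criterion of Hirata, Saussol and Vaienti \cite{HSV}, in the form of \cite[Lemma 41]{Saussol}, with one change. Their bound contains a term $g\mu(A)$, which is handled in \cite{Rousseau} by means of the lower dimension. Looking at returns up to time $2g$ removes this term.

\begin{lemma}\label{lemgeom}
Let $p=\mu(A)>0$, let $g\ge1$ be an integer, and put
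\[
\eta=\sup_{E\in\mathcal A}\big|\mu_A(T^{-g}E)-\mu(E)\big|,\qquad\delta=\mu_A(\tau_A\le2g)+2\eta.
\]
Then, for all $n\ge0$, the numbers $u_n=\mu(\tau_A>n)$ and $v_n=\mu_A(\tau_A>n)$ satisfy
\[
|u_n-v_n|\le\delta\qquad\text{and}\qquad|u_n-(1-p)^n|\le\delta.
\]
\end{lemma}

\begin{proof}
Let $H=\{\tau_A\le g\}$. Both $H$ and $T^{-g}H$ lie in $\{\tau_A\le2g\}$, and $\mu(H)\le\mu_A(T^{-g}H)+\eta$. So $\mu(H)$ and $\mu_A(H)$ are at most $\delta-\eta$. The set $F=T^{-g}\{\tau_A>n-g\}$, which is $X$ if $n\le g$, satisfies
\[
F\setminus H\subset\{\tau_A>n\}\subset F.
\]
Hence $\mu(F)-u_n$ and $\mu_A(F)-v_n$ both lie in $[0,\delta-\eta]$. By invariance $|\mu(F)-\mu_A(F)|\le\eta$, and the first inequality follows.

Since $\{\tau_A>n+1\}=T^{-1}(\{\tau_A>n\}\setminus A)$, we have $u_{n+1}=u_n-pv_n$. Consequently
\[
|u_{n+1}-(1-p)^{n+1}|\le(1-p)\,|u_n-(1-p)^n|+p\,\delta,
\]
and the second inequality follows by induction from $u_0=1$.
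\end{proof}

To conclude we use the differentiation theorem \cite[Theorem 2.12]{Mattila}: \emph{for any locally finite Borel measure $\lambda$ on $\R^N$, the limit
\[
D\lambda(y)=\lim_{r\to0}\frac{\lambda(B(y,r))}{\nu(B(y,r))}
\]
exists and is finite for $\nu$-almost every $y$, and $\int D\lambda\,d\nu\le\lambda(\R^N)$.} It is usually stated for closed balls. The limit is the same for open balls, which are increasing unions of concentric closed ones.

\begin{proof}[Proof of Theorem~\ref{thmain}]
Let $\lambda_m=f_*(\mu|_{G_m})$. Then $\int D\lambda_m\,d\nu\le\mu(G_m)\to0$ by Lemma~\ref{lemshort}, so $\inf_mD\lambda_m=0$ almost everywhere. Differentiating Lebesgue measure as well, we see that $\nu$-almost every $y$ is a regular point of the support of $\nu$ at which
\begin{equation}\label{eqtypical}
\inf_m\,\lim_{r\to0}\mu_{A_r}(G_m)=0\qquad\text{and}\qquad\frac1{\mu(A_r)}=O(r^{-N}).
\end{equation}
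Thus $y=f(x_0)$ has these properties for $\mu$-almost every $x_0$. Fix such a point.

Given $m$, apply Lemma~\ref{lemgeom} with $A=A_r$ and $g=\lfloor r^{-1/(m+1)}\rfloor$. Since $(\eps_k)$ is rapidly decreasing, Lemma~\ref{lemmix} and \eqref{eqtypical} give $\eta=O(r^{-b-N}\eps_g)\to0$ as $r\to0$. Moreover $rg^m\to0$. So for small $r$, a point $x\in A_r$ which returns to $A_r$ at a time $k\le2g$ satisfies
\[
d_k(x)\le2r<(4g)^{-m}\le(2k)^{-m},
\]
and therefore lies in $G_m$. It follows that $\delta\le\mu_{A_r}(G_m)+o(1)$, and so
\[
\limsup_{r\to0}\ \sup_{n\ge0}\big(|u_n-v_n|+|u_n-(1-p)^n|\big)\le2\lim_{r\to0}\mu_{A_r}(G_m).
\]
The left hand side does not depend on $m$, so it vanishes by \eqref{eqtypical}. For $n=\lfloor t/p\rfloor$, the numbers $u_n$ and $v_n$ are the two probabilities in the theorem. As $\nu$ has no atoms, $p=\mu(A_r)\to0$, and hence $(1-p)^n\to e^{-t}$.
\end{proof}

\begin{remark}\label{remdim}
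If $y$ is regular and $0<|z-y|<r_0$, then $B(z,s)$ lies in an annulus of width $2s$ centred at $y$. So $\nu(B(z,s))=O(s^a)$ as $s\to0$, and the lower pointwise dimension of $\nu$ at $z$ is at least $a$. Countably many of these punctured balls cover $\nu$-almost all of $\R^N$, as in Lemma~\ref{lemshort}. The condition on the dimension in \cite{Rousseau} therefore excludes only a null set.
\end{remark}

\section{Proof of the exponential law in the random case}\label{secproofrds}

\begin{proof}[Proof of Corollary~\ref{corrds}]
In Section~\ref{secproof}, the metric of $X$ and the inequality \eqref{eqdecay} enter only through Lemma~\ref{lemmix}, where $\psi$ is a Lipschitz function of $f$. The proof therefore applies as it stands to $S$ and the observation $f(\omega,x)=x$, whose distribution is $\nu$ and whose hitting times are the $\tau_r^\omega(x,x_0)$.

In the i.i.d.\ case, $\vartheta^k\omega$ has law $\P$ and is independent of $(x,T_\omega^kx)$. So the left hand side of \eqref{eqdecay} is unchanged when $\phi$ is replaced by $\bar\phi(x)=\int\phi(\omega,x)\,d\P(\omega)$. Since $\|\bar\phi\|_\infty\le\|\phi\|_\infty$, it suffices to assume \eqref{eqdecay} for functions of $x$.
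\end{proof}

\end{document}
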